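\documentclass[12pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbf S}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\KASS}{K_0(\mathrm{AS}_S)}
\newcommand{\KNS}{K_0^{bl}(\mathcal N_S)}
\newcommand{\MAS}{\mathcal M^{\mathrm{AS}}}
\newcommand{\D}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\title{On the Grothendieck ring of arc-symmetric sets over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

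\begin{document}

\begin{abstract}
We give generators and relations for the Grothendieck ring of arc-symmetric sets over an arbitrary base. Over a compact base, the generators are compact Nash manifolds, and the relations come from blowings-up and from roots of odd prime order. The proof rests on a weak factorisation theorem for generic bijections with arc-symmetric graph. We deduce a relative duality, thereby settling two questions of Fichou. We also show that his cut-and-paste theorem extends to families with finite fibres, but fails for families of curves over every infinite base, where the affine line is a zero divisor.
\end{abstract}
\maketitle

Let $S$ be an $\AS$-set, namely a Boolean combination of arc-symmetric subsets of a real projective space \cite{K,P}. The Grothendieck ring $\KASS$ carries the universal additive invariant of the families of $\AS$-sets parametrised by $S$. When $S$ is algebraic, it stands between the Grothendieck ring of real algebraic varieties over $S$ and the ring of Nash constructible functions of McCrory and Parusi\'nski \cite{MP97}.

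When $S$ is a point, this ring was determined by Fichou \cite{F}, building on \cite{MP11,Mi}. It is isomorphic to $\Z[u]$ through the virtual Poincar\'e polynomial $\beta$ of \cite{MP03,F05} (\cite{F}, Theorem 1.16). It is also the group generated by compact Nash manifolds modulo the blowing-up relation (\cite{F}, Corollary 1.20), and two $\AS$-sets with the same class are piecewise $\AS$-homeomorphic (\cite{F}, Theorem 1.21). Over a general base, Fichou introduced a group $\KNS$ of Nash manifolds modulo the blowing-up relation, on the model of Bittner's presentation \cite{B}. He asked whether it coincides with $\KASS$, and whether the localisation of $\KASS$ at the class $\LL$ of the affine line has a duality (\cite{F}, Remarks 1.24 and 4.4). We know of no earlier description of $\KASS$ for a base of positive dimension.

\vskip 5mm

We give such a description for every base. The new phenomenon is visible on $t\mapsto t^3$, which is an $\AS$-bijection that no blowing-up turns into a Nash diffeomorphism. Call root mapping a bijective Nash mapping which locally raises at most one coordinate to an odd prime power. Our main result (Theorem \ref{main}) is that, for $S$ compact,
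$$\KASS\simeq \KNS\big/\big\langle\, [W']-[W]~:~W'\to W \text{ is a root mapping}\,\big\rangle .$$
The case of an arbitrary base follows (Corollary \ref{cor-open}). If $S$ is infinite, no odd prime can be omitted, and the answer to the first question is negative even after inverting $\LL$ (Proposition \ref{sharp}). The answer to the second is nevertheless positive (Theorem \ref{dual}). The presentation also computes $\KASS$ modulo $\LL$ (Corollary \ref{SB}), and it extends $\beta$ to an invariant with values in constructible complexes on $S$ (Corollary \ref{sheaf}).

We then turn to the equality of classes (Theorem \ref{paste}). Two families with finite fibres and the same class are piecewise $\AS$-homeomorphic over $S$. Over every infinite base this fails for fibres of dimension one, and $\LL$ is a zero divisor. In particular a class in $\KASS$ is determined by the virtual Poincar\'e polynomials of all its pull-backs only when $S$ is finite. We do not obtain an explicit basis comparable to that of $\Z[u]$, and we leave open whether these polynomials determine the class once $\LL$ is inverted.

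\vskip 5mm

The main tool is Theorem \ref{fact}, by which every generic $\AS$-bijection between compact Nash manifolds is a composition of blowings-up, root mappings and their inverses. We reduce it to the Weak Factorisation Theorem \cite{AKMW} by working in the field of generically defined $\AS$-functions. One step is modelled on the theorem of Bierstone and Milman on arc-analytic functions \cite{BM}. Another simplifies a cyclic covering by roots and blowings-up, an idea found in Bergh's destackification \cite{Be}; here only roots of odd order are allowed.

\section{Arc-symmetric sets over a base}

This section fixes the notation and collects the facts on arc-symmetric sets that we need. We refer to \cite{BCR} for semialgebraic and Nash geometry.

\subsection{The relative Grothendieck ring}
A semialgebraic subset $A$ of a real projective space is an $\AS$-set if every real analytic arc which lies in $A$ for negative values of the parameter also lies in $A$ for small positive values. An $\AS$-mapping is a mapping, not necessarily continuous, with an $\AS$-set as graph. Since real projective spaces are compact affine algebraic sets, we may view $\AS$-sets as bounded subsets of some $\R^n$. We use the following properties \cite{K,P,KP}.
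\begin{enumerate}
\item[(A1)] The $\AS$-sets form the Boolean algebra generated by the compact $\AS$-sets. They are stable under products, and they include real algebraic sets and compact Nash manifolds.
\item[(A2)] The image of an $\AS$-set under an injective $\AS$-mapping is an $\AS$-set. Hence preimages of $\AS$-sets under $\AS$-mappings are $\AS$-sets, and compositions and inverses of $\AS$-mappings are $\AS$-mappings.
\item[(A3)] If $A$ is an $\AS$-set and $M$ is a connected Nash submanifold of the ambient space, compact or not, then $M\cap A$ or $M\setminus A$ has dimension less than $\dim M$.
\end{enumerate}

An $\AS$-set over $S$ is an $\AS$-set $X$ with an $\AS$-mapping $h:X\to S$. The ring $\KASS$ is generated by the classes $[X]$ of such sets up to $\AS$-bijection over $S$, with the relations $[X]=[Y]+[X\setminus Y]$ for $\AS$-subsets $Y\subset X$. The product is the fibred product. An $\AS$-bijection is the same thing as a piecewise $\AS$-homeomorphism (\cite{C}, Remark 4.15), so this is the ring considered in \cite{F}. We set $\LL=[S\times \R]$ and $\MAS_S=\KASS[\LL^{-1}]$. An $\AS$-mapping $f:S\to T$ induces a push-forward $f_!$ by composition.

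\subsection{Nash models}
A compact Nash manifold over $S\subset\R^n$ is a compact Nash manifold $W$ with a Nash mapping $h:W\to\R^n$ taking its values in $S$. Let $\widetilde W\to W$ be the blowing-up of a compact Nash submanifold $C$ of codimension $k$, with exceptional divisor $E$. The normal bundle of $C$ is a subbundle of a trivial bundle, and a linear projection trivialises it wherever a given Pl\"ucker coordinate is non-zero. Therefore
\begin{equation}\label{bl}
[\widetilde W]-[E]=[W]-[C],\qquad [E]=(1+\LL+\cdots+\LL^{k-1})[C]
\end{equation}
in $\KASS$.

Varieties denoted by $V$ are schemes over $\R$. Resolutions of singularities are projective, and are isomorphisms over the smooth locus. The first lemma goes back to Artin and Mazur \cite{AM}.

\begin{lem}\label{AM}
Let $M$ be a Nash submanifold of pure dimension of a real projective space, and let $V$ be a resolution of the normalisation of its Zariski closure. Then an open semialgebraic subset of $V(\R)$ is mapped Nash diffeomorphically onto $M$.
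\end{lem}

\begin{proof}
At each point, the complexification of the germ of $M$ is a smooth analytic branch of the Zariski closure. Normalisation separates the branches and does not modify a smooth one. Thus $M$ lifts to an open subset of the real smooth locus of the normalisation.
\end{proof}

When a dimension $d$ is fixed, a semialgebraic set of dimension less than $d$ is called \emph{thin}. Taking Zariski closures, we may always enlarge a thin set to a thin $\AS$-set.

\begin{lem}\label{model}
Let $S$ be compact, and let $X$ be an $\AS$-set over $S$ of dimension at most $d$. There exist a compact Nash manifold $W$ over $S$ of pure dimension $d$, possibly empty, thin $\AS$-sets $A\subset W$ and $B\subset X$, and an $\AS$-bijection $W\setminus A\to X\setminus B$ over $S$. Consequently $[X]$ is an integral combination of classes of compact Nash manifolds of dimension at most $d$.
\end{lem}

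\begin{proof}
Replace $X$ by the graph of $h$ in a product of projective spaces, and let $V$ be a resolution of the union of the $d$-dimensional components of its Zariski closure. By (A3), the preimage of $X$ in $V(\R)$ agrees outside a thin set with a union $W$ of connected components. The second projection sends $W$ into $S$ because $S$ is closed. The last assertion follows by induction on $d$.
\end{proof}

\section{Factorisation of generic bijections}\label{sect-fact}

Throughout this section $S\subset \R^n$ is a compact $\AS$-set. Our purpose is to compare the different manifolds $W$ that Lemma \ref{model} may provide.

\begin{defi}
Let $W$ and $W'$ be compact Nash manifolds of pure dimension $d$.
\begin{enumerate}
\item An \emph{$\AS$-birational mapping} $W\dashrightarrow W'$ is an $\AS$-bijection between the complements of thin $\AS$-subsets. Two such mappings are identified if they agree outside a thin set.
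\item Let $p$ be an odd prime. A \emph{root mapping of order $p$} is a bijective Nash mapping $W'\to W$ which, near each point, either is a diffeomorphism or is given in suitable Nash coordinates by
$$(t,x_2,\ldots,x_d)\mapsto (t^p,x_2,\ldots,x_d).$$
\end{enumerate}
\end{defi}

Root mappings are $\AS$-homeomorphisms, and Nash diffeomorphisms count among them.

\begin{thm}\label{fact}
Every $\AS$-birational mapping $\phi:W\dashrightarrow W'$ over $S$ is a composition of blowings-up along compact Nash submanifolds of positive codimension, of root mappings, and of their inverses, all between compact Nash manifolds over $S$.
\end{thm}

By (A3), the mapping $\phi$ matches the connected components of $W$ with those of $W'$. We therefore assume for the rest of the section that $W$ is connected, of dimension $d\geq 1$.

\subsection{The field of $\AS$-functions}
Let $\cK$ be the ring of $\AS$-functions $W\to\R$ modulo equality outside a thin set. By (A3) it is a field. Each $f\in\cK$ has a unique $p$-th root $f^{1/p}$ in $\cK$ for $p$ odd. An $\AS$-birational mapping from $W$ to another manifold identifies $\cK$ with the corresponding field of that manifold.

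Say that a subfield $F\subset \cK$ is \emph{admissible} if it is finitely generated over $\R$, contains the components of $h:W\to S$, and contains finitely many functions which separate the points of $W$ outside a thin set. Generators of such a field define, outside a thin set, an injective $\AS$-mapping from $W$ onto a Zariski dense set of real points of an affine variety with function field $F$. Hence $F$ has transcendence degree $d$.

A \emph{model} of $F$ is a smooth projective variety $V$ with function field $F$ on which $h$ defines a morphism $V\to\PP^n$. Models exist by resolution of singularities. By (A2) and (A3), the inclusion $F\subset\cK$ induces an $\AS$-birational mapping
$$\iota_V:W\dashrightarrow M_V$$
onto a connected component $M_V$ of $V(\R)$. As $S$ is closed, $M_V$ is a compact Nash manifold over $S$.

Let $V$ and $V'$ be models of admissible fields $F$ and $F'$. We write $F\sim F'$ if $\iota_{V'}\circ\iota_V^{-1}$ has a factorisation as in Theorem \ref{fact}. This condition does not depend on the models. Indeed, by the Weak Factorisation Theorem over $\R$ (\cite{AKMW}, Theorem 0.3.1), two smooth projective varieties with the same function field are joined by blowings-up and blowings-down with smooth centres, in such a way that each intermediate variety has a projective birational morphism to one of the two ends. If the ends are models of $F$, then so are the intermediate varieties, and we get a sequence of blowings-up and blowings-down of the manifolds $M_V$. Thus $\sim$ is an equivalence relation. We shall prove that it has a single class.

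\begin{lem}\label{nash}
Let $V$ be a model of $F$. If $g\in\cK$ is given by a Nash function on $M_V$, then $F\sim F(g)$.
\end{lem}

\begin{proof}
The Zariski closure of the graph of $g$ in $V\times\PP^1$ has function field $F(g)$. Lemma \ref{AM} provides a model $V'$ of $F(g)$ such that $M_{V'}\to M_V$ is a Nash diffeomorphism.
\end{proof}

\subsection{Radical extensions}\label{sect-rad}
We start with the case where the extension is ramified along a smooth hypersurface of $M_V$.

\begin{lem}\label{local}
Let $V$ be a model of $F$, let $f\in F^*$ and let $p$ be an odd prime. Assume that at each point $x\in M_V$ one can write $f=wz^a$, where $w$ is a unit of $\cO_{V,x}$, the element $z$ belongs to a regular system of parameters, and $a\in\Z$. Then $F(f^{1/p})$ has a model $V'$, with a morphism to $V$, such that $M_{V'}\to M_V$ is a root mapping of order $p$. Above $x$, this morphism is \'etale if $p$ divides $a$, and otherwise it is given by an equation $t^p=w'z$ with $w'$ a unit.
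\end{lem}

\begin{proof}
If $f$ is a $p$-th power in $F$, take $V'=V$. Otherwise the extension has degree $p$; let $N$ be the normalisation of $V$ in it. If $p$ divides $a$, then $N$ is given above $x$ by the \'etale algebra $\cO_{V,x}[t]/(t^p-w)$. If not, choose $b$ with $ab\equiv 1$ modulo $p$. The extension is generated by a $p$-th root of $w^bz$, and $N$ is given above $x$ by the regular ring $\cO_{V,x}[t]/(t^p-w^bz)$. In both cases $N$ is smooth above $x$ and has exactly one real point there. It suffices to take for $V'$ a resolution of $N$.
\end{proof}

We say that reduced divisors $D_1,\ldots,D_r$ on $V$ have \emph{normal crossings along $M_V$} if, at each $x\in M_V$, local equations $z_i$ of those passing through $x$ are part of a regular system of parameters. We shall modify such a configuration in two ways.

\begin{enumerate}
\item[(B)] Blow up an intersection $\bigcap_{i\in I}D_i$, then resolve the singularities, none of which lies above $M_V$. This gives another model of $F$. The new configuration consists of the strict transforms and the exceptional divisor.
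\item[(R)] Extract a root of odd prime order $q$ along $D_i$, as follows. Choose an affine open subset of $V$ containing $V(\R)$, for instance the complement of a quadric without real points. Let $f_i$ be the sum of the squares of a set of generators of the ideal of $D_i$ in it. At a point of $M_V$, the function $f_i$ is a unit times $z_i^2$ if the point lies on $D_i$, and a unit otherwise. Lemma \ref{local} gives a model of $F(f_i^{1/q})$, and the new configuration consists of the reduced preimages of the $D_j$. The equation $z_i$ becomes a unit times the $q$-th power of a parameter, and the other parameters are unchanged.
\end{enumerate}
In both cases the new configuration has normal crossings along the new manifold.

\begin{lem}\label{radical}
For every admissible field $F$, every $f\in F^*$ and every odd prime $p$, we have $F\sim F(f^{1/p})$.
\end{lem}

\begin{proof}
We argue by induction on $p$. Choose a model on which the divisor of $f$ is $\sum a_iD_i$, where the $D_i$ have normal crossings. Call $D_i$ \emph{active} if $p$ does not divide $a_i$, and say that divisors \emph{meet} if they have a common point in $M_V$. If no two active divisors meet, Lemma \ref{local} concludes. We reduce to this case.

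Operation (B) leaves $F$ unchanged. The exceptional divisor has exponent $\sum_{i\in I}a_i$, the strict transforms of the $D_i$ with $i\in I$ no longer have a common point, and no new intersection appears among the strict transforms. Operation (R) multiplies $a_i$ by $q$ and does not change which divisors meet. It replaces $F$ by $F_1=F(f_i^{1/q})$. If $q<p$, the induction hypothesis gives
$$F\sim F_1\quad\text{and}\quad F(f^{1/p})\sim F_1(f^{1/p}),$$
so that it suffices to prove the lemma for $F_1$. We may therefore use (B) freely, and (R) for $q<p$.

Assume $p\geq5$. The subgroup of $(\Z/p\Z)^*$ generated by the odd primes less than $p$ contains $p-2$ and $p-4$, hence contains $2$, hence is the whole group. If two active divisors $D_i$ and $D_j$ meet, we may thus apply (R) along $D_i$ until $a_i+a_j\equiv0$ modulo $p$, and then apply (B) to $D_i\cap D_j$. The exceptional divisor is not active, so the number of pairs of active divisors which meet has decreased. We repeat until it is zero.

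Assume $p=3$. We use only (B). The active exponents are $\pm1$ modulo $3$. First separate all pairs with opposite exponents. Active divisors which still meet have the same exponent modulo $3$, and we next separate all triples which meet. Neither step creates an active divisor. At this stage no point of $M_V$ lies on three active divisors, so their pairwise intersections are disjoint in $M_V$; blow them up. The old active divisors no longer meet one another, and neither do the new ones. A new divisor meets only the two old active divisors from which it comes, and its exponent $2a_i\equiv -a_i$ is opposite to theirs. Separating these pairs creates no active divisor and completes the reduction.
\end{proof}

\subsection{From $\AS$-functions to Nash functions}
We use the Abhyankar--Jung Theorem in the following form (see \cite{PR}). Let $P$ be a monic polynomial of degree $e$ over $\mathbb C\{z_1,\ldots,z_d\}$ whose discriminant is a unit times a monomial in $z_1,\ldots,z_k$. Then the roots of $P$ are convergent power series in $z_1^{1/e!},\ldots,z_k^{1/e!},z_{k+1},\ldots,z_d$.

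\begin{lem}\label{AJ}
Let $F$ be admissible and $g\in\cK$. There exist $c\in F^*$, a field $F_1\subset\cK$ obtained from $F$ by successive extractions of roots of odd prime order, and a model $V_1$ of $F_1$, such that $cg$ is given by a Nash function on $M_{V_1}$.
\end{lem}

\begin{proof}
The field $F(g)$ is admissible, so $g$ is algebraic over $F$. Take a model $V$ of $F$. After multiplying $g$ by an element of $F^*$, we may assume that the coefficients of its monic minimal polynomial $P$ are regular on an affine open set containing $V(\R)$. After blowing up, we may also assume that the discriminant of $P$ vanishes only on divisors $D_i$ with normal crossings.

Let $e$ be the degree of $P$, and write $e!=bm$ with $b$ a power of $2$ and $m$ odd. Apply (R) along each $D_i$, once for each prime factor of $m$ counted with multiplicity. Call $F_1$ and $V_1$ the resulting field and model. Near a point $x\in M_{V_1}$ there are Nash coordinates $t_1,\ldots,t_d$ in which the original parameters are $z_i=w_it_i^m$ for $i\leq k$, with $w_i$ a unit, and $z_i=t_i$ for $i>k$. Here $z_1,\ldots,z_k$ define those $D_i$ which pass through the image of $x$. By the Abhyankar--Jung Theorem, the roots of $P$ are convergent power series in $t_1^{1/b},\ldots,t_d^{1/b}$.

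Represent $g$ by an $\AS$-function on $M_{V_1}$, and let $\Omega=(0,\eta)^d$ with $\eta$ small. The roots of $P$ are distinct at each point of $\Omega$, so $g$ agrees with one of them, say $G$, on a non-empty open subset. Then $G$ is real on $\Omega$, and its graph is a connected Nash manifold. By (A3), we have $g=G$ on $\Omega$ outside a thin set.

We claim that only integral exponents occur in $G$. For generic $t'\in(0,\eta)^{d-1}$, the equality $g(t_1,t')=G(t_1,t')$ holds for all small $t_1>0$. Write $G(t_1,t')=\gamma(t_1^{1/l})$, where $\gamma$ is a convergent power series and $l$ is the smallest possible divisor of $b$. The analytic arc
$$\tau\mapsto (\tau^l,t',\gamma(\tau))$$
lies in the graph of $g$ for small $\tau>0$. This graph is an $\AS$-set, so it also contains the arc for small $\tau<0$. If $l$ were even we would get $\gamma(-\tau)=\gamma(\tau)$, against the minimality of $l$. Hence $l=1$. The coefficients of the non-integral powers of $t_1$ in $G$ thus vanish for generic $t'$, and so vanish identically. The same argument applies to the other variables, and the claim follows.

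Consequently $G$ extends to a Nash function on a ball centred at $x$. By (A3) again, $g=G$ on this ball outside a thin set. These local Nash functions agree on dense subsets of the overlaps, so they glue to a Nash function on $M_{V_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
Let $F$ be admissible, let $g\in\cK$, and take $F_1$ as in Lemma \ref{AJ}. The field $F_1(g)$ is obtained from $F(g)$ by the same extractions of roots as $F_1$ from $F$. Lemmas \ref{radical} and \ref{nash} give
$$F\sim F_1\sim F_1(g)\sim F(g).$$
Any two admissible fields are therefore equivalent to their compositum, and so to each other.

Identify the field of $W'$ with $\cK$ by means of $\phi$. Let $F$, respectively $F'$, be generated by the components of $h$ and by the coordinates of an embedding of $W$, respectively $W'$, in an affine space. Lemma \ref{AM}, applied to the graphs of the mappings to $S$, gives models $V$ and $V'$ with Nash diffeomorphisms $M_V\simeq W$ and $M_{V'}\simeq W'$ under which $\iota_{V'}\circ\iota_V^{-1}=\phi$. As $F\sim F'$, the theorem follows.
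\end{proof}

\section{Presentation of the relative Grothendieck ring}

We now describe $\KASS$, show that the new relations are needed, and construct two realisations.

\subsection{Generators and relations}
Let $S$ be a compact $\AS$-set. Following \cite{F}, denote by $\KNS$ the abelian group generated by the Nash isomorphism classes of compact Nash manifolds over $S$, with the relations $[\emptyset]=0$ and $[\widetilde W]-[E]=[W]-[C]$. Taking for $C$ a union of connected components shows that the class is additive for disjoint unions. We let $\LL$ act by $\LL[W]=[W\times\PP^1]-[W]$.

\begin{thm}\label{main}
Let $S$ be a compact $\AS$-set. The natural morphism $\KNS\to\KASS$ is surjective. Its kernel is generated by the elements $[W']-[W]$, where $W'\to W$ is a root mapping between compact Nash manifolds over $S$.
\end{thm}

\begin{proof}
Let $G$ be the quotient of $\KNS$ by these elements. The morphism $G\to\KASS$ is well defined, and it is surjective by Lemma \ref{model}. To obtain a left inverse, we assign to each $\AS$-set $X$ over $S$ an element $e(X)\in G$ such that:
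\begin{enumerate}[(i)]
\item $e$ is invariant under $\AS$-bijections over $S$;
\item $e(X)=e(Y)+e(X\setminus Y)$ for every $\AS$-subset $Y\subset X$;
\item $e(W)=[W]$ for every compact Nash manifold $W$ over $S$.
\end{enumerate}
Put $e(\emptyset)=0$, and assume that $e$ has been constructed in dimension less than $d$.

Let $\phi:W\setminus A\to W'\setminus A'$ represent an $\AS$-birational mapping over $S$ in dimension $d$, and set
$$\delta(\phi)=\big([W]-e(A)\big)-\big([W']-e(A')\big)\in G.$$
By (i) and (ii), this element does not change if we remove a further thin $\AS$-set from the source and its image from the target. It therefore depends only on the $\AS$-birational mapping, and it is additive under composition. It vanishes for a root mapping by the definition of $G$. It vanishes for a blowing-up by the blowing-up relation and by (iii) applied to $C$ and $E$. By Theorem \ref{fact}, it vanishes for every $\phi$.

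Given $X$ of dimension at most $d$, choose $W$, $A$ and $B$ as in Lemma \ref{model} and set
$$e(X)=[W]-e(A)+e(B).$$
To compare two choices we may enlarge $B$ so that it is the same for both, and the two values then differ by some $\delta(\phi)=0$. So $e(X)$ is well defined, and it extends the previous definition, as one sees by taking $W$ empty. Property (i) is immediate. For (ii), take the disjoint union of the data chosen for $Y$ and $X\setminus Y$. For (iii), take for $B$ the union of the components of dimension less than $d$.
\end{proof}

Say that an $\AS$-set $S$ is a \emph{difference} if $S=\overline S\setminus Z$, where $Z\subset\overline S$ are compact $\AS$-sets. Real algebraic varieties are differences, and by (A1) every $\AS$-set is a finite disjoint union of differences.

\begin{cor}\label{cor-open}
If $S=\overline S\setminus Z$ is a difference, then $\KASS$ is the quotient of $K_0^{bl}(\mathcal N_{\overline S})$ by the root relations and by the classes of the compact Nash manifolds over $Z$. If $S$ is the disjoint union of differences $S_i$, then $\KASS$ is the product of the rings $K_0(\AS_{S_i})$.
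\end{cor}

\begin{proof}
A partition of the base into $\AS$-sets decomposes the Grothendieck ring as a product. In particular $\KASS=K_0(\AS_{\overline S})/K_0(\AS_Z)$, and we apply Theorem \ref{main} to $\overline S$ and to $Z$.
\end{proof}

\begin{rem}
The compactification cannot be avoided. The curves $y^2=1$ and $y^2=1+x^2$ are proper and Nash isomorphic over the $x$-axis, but their virtual Poincar\'e polynomials are $2u$ and $u-1$. Over a non-compact base, the Nash isomorphism class of a proper mapping thus does not determine a class in $\KASS$. This is why we consider the morphism of \cite{F}, Remark 1.24, only for compact $S$.
\end{rem}

\subsection{Necessity of the root relations}
Over a finite base the root relations are redundant, by \cite{F}, Corollary 1.20. This is the only such case. The invariant used in the first part of the next proof is a real form of the motivic Serre invariant of Loeser and Sebag \cite{LoS}.

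\begin{prop}\label{sharp}
Let $S$ be an infinite compact $\AS$-set.
\begin{enumerate}
\item The morphism $\KNS\to\KASS$ is not injective, even after inverting $\LL$.
\item For each odd prime $p$, its kernel is not generated by the root relations of orders different from $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{model}, applied to a one-dimensional $\AS$-subset of $S$, gives a non-constant Nash mapping $h:\PP^1\to S$. Choose a linear form $\ell$ such that $\ell\circ h$ is not constant, and a regular value $c$ which it attains. Operation (R), performed over a point, gives a root mapping $W_p\to\PP^1$ of order $p$ ramified exactly above $(\ell\circ h)^{-1}(c)$. The element $x_p=[\PP^1]-[W_p]$ belongs to the kernel.

(1) For a compact Nash manifold $W$ over $S$, let $f$ be the composition of $W\to S$ with $\ell$. Let $\sigma(W)$ be the value at $u=1$ of the virtual Poincar\'e polynomial of
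$$R(W)=\{x\in W:~f(x)=c,~d_xf\neq0\}.$$
We check the blowing-up relation for a centre $C$ of codimension $k\geq1$. At a point $(x,[v])$ of $E$, the image of the differential of $\widetilde W\to W$ is $T_xC+\R v$. Set $C'=(R(W)\cap C)\setminus R(C)$. Then $R(E)$ is the preimage of $R(C)$, and $R(\widetilde W)\cap E$ is the disjoint union of $R(E)$ and of the complement of a bundle of hyperplanes in $E_{|C'}$. This complement has virtual Poincar\'e polynomial $u^{k-1}\beta(C')$. Evaluating at $u=1$ gives
$$\sigma(\widetilde W)-\sigma(E)=\sigma(W)-\sigma(C).$$
Moreover $\sigma(W\times\PP^1)=2\sigma(W)$, so $\sigma(\LL x)=\sigma(x)$ for all $x\in\KNS$. Since $R(W_p)$ is empty and $R(\PP^1)$ is finite and non-empty, $\sigma(\LL^jx_p)>0$ for all $j$.

(2) Let $\gamma:(\R,0)\to S$ be the germ of $h$ at a point of $(\ell\circ h)^{-1}(c)$. Let $\nu(W)$ be the number of connected components of $W$ to which $t\mapsto\gamma(t^m)$ lifts analytically for some $m$ prime to $p$. Germs of analytic arcs lift along $\widetilde W\to W$ and along $E\to C$, and these mappings induce bijections on connected components when $C$ has positive codimension. Germs of analytic arcs also lift along a root mapping of order $q$ after the substitution $t\mapsto t^q$. Hence $\nu$ respects the blowing-up relation and the root relations of orders $q\neq p$.

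We have $\nu(\PP^1)=1$. On an analytic arc of $W_p$ centred above $c$, the function $f-c$ vanishes identically or to an order divisible by $p$, whereas $\ell(\gamma(t^m))-c$ has order $m$. So $\nu(W_p)=0$, and $\nu(x_p)=1$.
\end{proof}

\subsection{Two realisations}
We keep $S$ compact. Two connected compact Nash manifolds $W$ and $W'$ over $S$ are \emph{stably $\AS$-birational} if there is an $\AS$-birational mapping $W\times\PP^a\dashrightarrow W'\times\PP^b$ over $S$, for some $a$ and $b$. Let $SB_S$ be the set of equivalence classes. The following is the analogue of the theorem of Larsen and Lunts \cite{LL}.

\begin{cor}\label{SB}
Sending a connected compact Nash manifold to its class in $SB_S$ induces a group isomorphism $\KASS/(\LL)\simeq\Z[SB_S]$.
\end{cor}

\begin{proof}
Each component of an exceptional divisor is stably $\AS$-birational to the corresponding component of the centre. The assignment therefore respects the relations of Theorem \ref{main}, and it annihilates $[W\times\PP^1]-[W]$. Conversely, stably $\AS$-birational manifolds have the same class modulo $\LL$, by Theorem \ref{fact} and \eqref{bl}.
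\end{proof}

Let $K^{\oplus}(S)$ be the group generated by the isomorphism classes of objects of the bounded derived category of semialgebraically constructible sheaves of $\FF_2$-vector spaces on $S$, with the relations $[\mathcal F\oplus\mathcal G]=[\mathcal F]+[\mathcal G]$ only. We let $u$ act by the shift $[-1]$. For a point, this group is $\Z[u,u^{-1}]$.

\begin{cor}\label{sheaf}
There is a unique group morphism $\beta_S:\KASS\to K^{\oplus}(S)$ sending the class of a compact Nash manifold $h:W\to S$ to $[Rh_*\FF_2]$. It satisfies $\beta_S(\LL x)=u\beta_S(x)$, and it is equal to $\beta$ when $S$ is a point.
\end{cor}

\begin{proof}
The root relations hold because root mappings are homeomorphisms. For a blowing-up $\pi:\widetilde W\to W$ with centre of positive codimension, there is a distinguished triangle
$$(\FF_2)_W\to R\pi_*(\FF_2)_{\widetilde W}\oplus(\FF_2)_C\to R\pi_*(\FF_2)_E\xrightarrow{+1}.$$
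The Verdier dual of $(\FF_2)_W\to R\pi_*(\FF_2)_{\widetilde W}$ provides a left inverse of this morphism, since the composition is an endomorphism of the constant sheaf which is the identity outside $C$. The triangle therefore splits, and applying $Rh_*$ gives the blowing-up relation. The last assertions are checked on generators.
\end{proof}

\begin{ex}
The morphism $\beta_S$ need not be injective, even after inverting $\LL$. Take $S=\PP^1$, and let $A_k$ be $\PP^1$ mapped to $S$ by $t\mapsto t^k$. The mapping $t\mapsto t|t|$ is a homeomorphism $A_4\to A_2$ over $S$, so $\beta_S[A_2]=\beta_S[A_4]$. Let $T=\PP^1=\R/\pi\Z$ be mapped to $S$ by $\theta\mapsto\sin^23\theta$. The curve $A_2\times_ST=\{t=\pm\sin3\theta\}$ is one immersed circle with three double points, and its virtual Poincar\'e polynomial is $u-2$. The curve $A_4\times_ST=\{t^2=|\sin3\theta|\}$ is a closed chain of three Nash circles, and its virtual Poincar\'e polynomial is $3u$. Hence $[A_2]\neq[A_4]$ in $\MAS_S$.
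\end{ex}

\section{Duality}

In this section the bases are differences. By a \emph{proper manifold} over $S$ we mean an $\AS$-set $X$ over $S$ which is a Nash manifold of pure dimension, and whose mapping to $S$ is Nash and proper. Since root mappings preserve the dimension, Theorem \ref{main} allows us to carry out Bittner's construction \cite{B}.

\begin{thm}\label{dual}
Let $S$ be a difference, for instance a real algebraic variety. There is a unique additive involution $\D_S$ of $\MAS_S$ such that $\D_S(\LL x)=\LL^{-1}\D_S(x)$ for all $x$, and
$$\D_S[X]=\LL^{-\dim X}[X]$$
for every proper manifold $X$ over $S$. If $f:S\to T$ is a continuous proper $\AS$-mapping between differences, then $f_!\circ\D_S=\D_T\circ f_!$.
\end{thm}

\begin{proof}
Assume first that $S$ is compact, and send each connected compact Nash manifold $W$ to $\LL^{-\dim W}[W]$. The root relations are respected. For the blowing-up of a centre of codimension $k$ in dimension $d$, formula \eqref{bl} gives
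$$\LL^{-d}\big([\widetilde W]-[W]\big)=\LL^{-d}(\LL+\cdots+\LL^{k-1})[C]=\LL^{1-d}[E]-\LL^{k-d}[C].$$
By Theorem \ref{main} we get a morphism $\D_S:\KASS\to\MAS_S$. It sends $\LL[W]=[W\times\PP^1]-[W]$ to $\LL^{-d-1}[W]$, so it extends to an involution of $\MAS_S$ with $\D_S(\LL x)=\LL^{-1}\D_S(x)$.

If $S=\overline S\setminus Z$, the involution $\D_{\overline S}$ preserves $\MAS_Z$, and induces an involution $\D_S$ of the quotient $\MAS_S$. The required formula holds for the proper manifolds $h^{-1}(S)$, where $h:W\to\overline S$ is a connected compact Nash manifold. These generate $\MAS_S$ over $\Z[\LL,\LL^{-1}]$, which gives uniqueness.

Let now $X$ be any proper manifold over $S$. Lemma \ref{AM}, applied to the graph of $X\to S$, lifts $X$ to an open subset $X'$ of some $V(\R)$. Outside a thin set, $X'$ is the preimage of this graph, which is an $\AS$-set. By (A3) the closure $W$ of $X'$ is a union of connected components, and it comes with a Nash mapping $h:W\to\overline S$. The set $X'$ is dense in $h^{-1}(S)$, and it is closed there by properness. So $X'=h^{-1}(S)$, the projection $X'\to X$ is an $\AS$-bijection, and the formula holds for $X$.

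Finally, let $\Gamma$ be the graph of $f$. It is a difference, because $\Gamma\cup(Z\times\overline T)$ is a compact $\AS$-set. The two projections $p_S:\Gamma\to S$ and $p_T:\Gamma\to T$ are proper restrictions of linear mappings. They take proper manifolds to proper manifolds, so their push-forwards commute with the duality. Since $p_S$ is an $\AS$-bijection, $f_!=(p_T)_!\circ(p_S)_!^{-1}$ commutes with it as well.
\end{proof}

\begin{rem}
The defining formula shows that $\D_S$ is compatible with the duality of \cite{F} on the localised Grothendieck ring of real algebraic varieties over $S$. It also lifts the duality of constructible functions, which multiplies $h_!\mathbf 1_X$ by $(-1)^{\dim X}$ for a proper manifold $h:X\to S$.
\end{rem}

\section{Piecewise homeomorphisms over a base}

Over a finite base, two $\AS$-sets with the same class are piecewise $\AS$-homeomorphic (\cite{F}, Theorem 1.21). We determine, for every other base, the dimensions of the fibres for which this remains true.

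\begin{thm}\label{paste}
Let $S$ be an $\AS$-set.
\begin{enumerate}
\item Two $\AS$-sets over $S$ with finite fibres and with the same class in $\KASS$ are piecewise $\AS$-homeomorphic over $S$.
\item If $S$ is infinite, there exist $\AS$-sets $X$ and $X'$ over $S$ with finite fibres such that
$$[X]\neq[X']\quad\text{and}\quad [X\times\R]=[X'\times\R]$$
in $\KASS$, while $X\times\R^k$ and $X'\times\R^k$ are not piecewise $\AS$-homeomorphic over $S$ for any $k\geq 0$. In particular $\LL$ is a zero divisor.
\end{enumerate}
\end{thm}

For algebraic varieties, Liu and Sebag \cite{LiS} deduce positive results of this kind from the Larsen--Lunts theorem, and we follow that idea in (1). The failure for algebraic varieties is due to Borisov \cite{Bo}, and its connection with the annihilator of $\LL$ is studied by Zakharevich \cite{Z}. As in the examples of Lin and Shinder \cite{LSh}, our relation in (2) comes from writing one manifold as a blowing-up in two ways. Here the two descriptions are identified by a topological argument.

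\subsection{Finite fibres}

\begin{proof}[Proof of Theorem \ref{paste}.(1)]
Enlarging $S$, we may assume that it is compact. Let $X$ and $X'$ have finite fibres and the same class. We argue by induction on the larger of their dimensions, denoted by $d$. Choose $W,A$ and $W',A'$ as in Lemma \ref{model}. The differences $[X]-[W]$ and $[X']-[W']$ are combinations of classes of compact Nash manifolds of dimension less than $d$. On the other hand each component of $W$ or $W'$ has an image of dimension $d$ in $S$, and this image depends only on the class in $SB_S$. By Corollary \ref{SB}, the components of $W$ and $W'$ can be matched in stably $\AS$-birational pairs.

Let $W_1$ and $W_1'$ be such a pair. Restrict an $\AS$-birational mapping $W_1\times\PP^a\dashrightarrow W'_1\times\PP^b$ to $W_1\times\{y\}$, for a generic $y$, and project to $W_1'$. This gives an $\AS$-mapping $\alpha$ from $W_1$ to $W_1'$ over $S$, defined outside a thin set. We get $\alpha'$ in the other direction likewise. Remove from $S$ the Zariski closure of the images of these thin sets and of $A$ and $A'$. This removes only thin subsets of $W_1$ and $W_1'$. On what remains, $\alpha$ and $\alpha'$ are everywhere defined, and the fibres have at most $N$ points for some $N$.

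The mapping $(\alpha'\circ\alpha)^{N!}$ is then idempotent. Its fixed points form an $\AS$-set which meets every non-empty fibre, and so has dimension $d$. As $\alpha$ is injective on this set, it is $\AS$-birational by (A2) and (A3).

Hence there are thin $\AS$-sets $B\subset X$ and $B'\subset X'$ and an $\AS$-bijection $X\setminus B\to X'\setminus B'$ over $S$. It follows that $[B]=[B']$, and the induction hypothesis applies to $B$ and $B'$.
\end{proof}

\subsection{Morse mappings to the circle}
Let $\Sph^1\subset\mathbb C$ be the unit circle. A Morse mapping is a $C^\infty$ mapping from a closed manifold to $\Sph^1$ with non-degenerate critical points. The following lemma allows us to make our construction in the $C^\infty$ category. Its last part is an instance of the method of Tougeron's implicit function theorem \cite{T}.

\begin{lem}\label{approx}
\begin{enumerate}
\item Every Morse mapping is $C^\infty$ isomorphic over $\Sph^1$ to a Nash one.
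\item Let $M$ and $Z$ be compact Nash manifolds over $\Sph^1$, and let $j:Z\to M$ be a $C^\infty$ embedding over $\Sph^1$ avoiding the critical points of $M\to\Sph^1$. Then a $C^\infty$ diffeomorphism of $M$ over $\Sph^1$ carries $j$ to a Nash embedding.
\item Two Nash Morse mappings which are $C^\infty$ isomorphic over $\Sph^1$ have the same class in $K_0(\AS_{\Sph^1})$.
\end{enumerate}
\end{lem}

\begin{proof}
A $C^\infty$ mapping from a compact Nash manifold to a Nash manifold is a $C^\infty$ limit of Nash mappings having the same $1$-jets at finitely many given points. This follows from polynomial approximation and interpolation, composed with a Nash tubular retraction.

(1) Let $f:M\to\Sph^1$ be a Morse mapping. Give $M$ a Nash structure (\cite{BCR}, Theorem 14.1.10), and let $fe^{i\theta}$ be a Nash mapping close to $f$, with $\theta$ and $d\theta$ vanishing at the critical points of $f$. The mappings $f_t=fe^{it\theta}$, for $0\leq t\leq1$, are Morse with the same critical points. At such a point the partial derivatives of $\arg f_t$ generate the maximal ideal. A partition of unity therefore gives a smooth family of vector fields $\xi_t$ with $d(\arg f_t)(\xi_t)=-\theta$. Its flow identifies $f_0$ with $f_1$.

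(2) Let $M^0$ be the complement of the critical points. The embedding $j$ is a section of the Nash submersion $q:Z\times_{\Sph^1}M^0\to Z$. If $j'$ is a close Nash approximation of this section, then $q\circ j'$ is a Nash diffeomorphism and $j'\circ(q\circ j')^{-1}$ is a Nash section close to $j$. It is joined to $j$ by a path of nearby sections, which is an isotopy of embeddings of $Z$ in $M^0$ over $\Sph^1$. The velocity of this isotopy is tangent to the fibres of $M^0\to\Sph^1$. Extend it to a time-dependent vector field tangent to the fibres, with compact support in $M^0$, and integrate.

(3) Let $f:M\to\Sph^1$ and $f':M'\to\Sph^1$ be the two mappings, and let $\phi$ be a $C^\infty$ diffeomorphism with $f'\circ\phi=f$. Choose Nash diffeomorphisms $\psi_k$ converging to $\phi$ and equal to $\phi$ at the critical points of $f$. Let $\xi$ be the gradient of $\arg f'$ for an embedding of $M'$ in Euclidean space, and let $r$ be a Nash tubular retraction onto $M'$. For small $\lambda$, the formula $E_\lambda(y)=r(y+\lambda\xi(y))$ defines a Nash diffeomorphism of $M'$ fixing the critical points. Set
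$$\Theta(y,\lambda)=\operatorname{Im}\frac{f'(E_\lambda(y))}{f'(y)},\qquad \epsilon_k(x)=\operatorname{Im}\frac{f(x)}{f'(\psi_k(x))}.$$
The functions $\Theta(\cdot,\lambda)$ and $\epsilon_k$ vanish with their differentials at the critical points. Moreover $\Theta(y,0)=0$ and $\partial_\lambda\Theta(y,0)=|\xi(y)|^2$.

Let $\widetilde M$ and $\widetilde M'$ be the blowings-up at the critical points. The mappings $\phi$, $\psi_k$ and $E_\lambda$ lift to diffeomorphisms, for which we keep the same names, and $\psi_k$ still converges to $\phi$. By non-degeneracy, $|\xi|^2$ is locally a unit times the square of an equation of the exceptional divisor. So $\Theta/|\xi|^2$ is a Nash function near $\widetilde M'\times\{0\}$, with derivative $1$ in $\lambda$ at $\lambda=0$. Likewise the $\epsilon_k/|\xi\circ\psi_k|^2$ are Nash functions on $\widetilde M$, and they tend to zero in the $C^\infty$ topology. The implicit function theorem gives, for large $k$, Nash functions $\lambda_k$ on $\widetilde M$ which tend to zero and satisfy
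$$\Theta(\psi_k(x),\lambda_k(x))=\epsilon_k(x).$$
The Nash mapping $x\mapsto E_{\lambda_k(x)}(\psi_k(x))$ then commutes with the mappings to $\Sph^1$. It is close to $\phi$, hence is a diffeomorphism $\widetilde M\to\widetilde M'$, and it matches the exceptional divisors. It induces an $\AS$-bijection $M\to M'$ over $\Sph^1$.
\end{proof}

\subsection{A zero divisor}
Choose two open arcs $J_1,J_2\subset\Sph^1$ with disjoint closures, and closed arcs $I_i\subset J_i$. For $i=1,2$, let $Z_i$ be a circle with a Nash Morse mapping $z_i:Z_i\to\Sph^1$ of degree one having exactly two critical points, whose values are interior to $I_i$, and such that $z_i$ is one-to-one above $\Sph^1\setminus I_i$. Thus $z_i$ is three-to-one above the subarc of $I_i$ joining its critical values. The fibred product $Z_{12}=Z_1\times_{\Sph^1}Z_2$ is a Nash circle, which is isomorphic to $Z_1$ above $\Sph^1\setminus I_2$ and to $Z_2$ above $\Sph^1\setminus I_1$.

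\begin{prop}\label{zigzag}
In $K_0(\AS_{\Sph^1})$ we have $\LL\,([Z_1]+[Z_2])=\LL\,(1+[Z_{12}])$.
\end{prop}

\begin{proof}
Identify $Z_i$ with the equator of $\Sph^2$ by a Nash diffeomorphism, and embed it in $Q=\Sph^2\times\Sph^1$ as the graph of $z_i$. Let $X_i$ be the blowing-up of $Q$ along $Z_i$. Take local coordinates $(t,a)$ on $\Sph^2$ in which the equator is $a=0$, and a coordinate $s$ on $\Sph^1$. The centre is given by $a=s-z_i(t)=0$. In one chart of the blowing-up, the coordinates are $(t,a,b)$ and $s=z_i(t)+ab$. In the other, they are $(t,c,s)$ and $a=c(s-z_i(t))$. Hence $X_i\to\Sph^1$ is a Morse mapping. Above $\Sph^1\setminus I_i$ it is a fibre bundle whose fibre is the sphere blown up at one point, namely $\PP^2$.

We first write $X_1$ as a blowing-up in another way. Let $\Gamma\subset X_1$ be the strict transform of the product of the equator with $\Sph^1$. It is given by $c=0$ in the second chart, so it avoids the critical points and is a trivial circle bundle over $\Sph^1$. For $s\notin I_1$, the circle $\Gamma_s$ is the strict transform of a circle of $\Sph^2$ passing through the point blown up, and so it is one-sided. The normal line bundle of $\Gamma\simeq\PP^1\times\Sph^1$ is therefore the tensor product of the tautological bundle of $\PP^1$ with a line bundle $\mu$ on $\Sph^1$. Equivalently, it is the tautological bundle of the projectivisation of $\mu\oplus\mu$. A fibrewise tubular neighbourhood of $\Gamma$ is thus isomorphic over $\Sph^1$ to the blowing-up of the disc bundle of $\mu\oplus\mu$ along its zero section.

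Replace this neighbourhood by the disc bundle. We obtain a closed $C^\infty$ manifold $Y$, with a Morse mapping to $\Sph^1$ and a section $\sigma$, such that the blowing-up of $Y$ along $\sigma$ is isomorphic to $X_1$ over $\Sph^1$. Above $\Sph^1\setminus I_1$ it is a bundle whose fibre is connected with Euler characteristic $2$, that is, a bundle of spheres. By Lemma \ref{approx}.(1) and (2), we may assume that $Y\to\Sph^1$ and $\sigma$ are Nash. Lemma \ref{approx}.(3) and \eqref{bl} give
\begin{equation}\label{eq1}
[Y]+\LL=[Q]+\LL[Z_1].
\end{equation}

Next we embed $Z_2$ in $Y$ over $\Sph^1$. Near the closure of $J_1$ we use $\sigma\circ z_2$. Near the closure of $J_2$ we trivialise $Y$ and use the embedding of $Z_2$ in $Q$. Above the two remaining arcs, $z_2$ is a diffeomorphism and the fibres of $Y$ are connected, so the embedding extends smoothly. In the same way we embed $Z_{12}$ in $Q$, using above $J_i$ the given embedding of $Z_i$. Let $Y'$ be the blowing-up of $Y$ along $Z_2$, and $Q'$ that of $Q$ along $Z_{12}$.

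Above $J_i$, both $Y'$ and $Q'$ are isomorphic to $X_i$. Above each of the two arcs forming $\Sph^1\setminus(I_1\cup I_2)$, both are trivial bundles with fibre $\PP^2$. The isomorphisms already given near the two ends of such an arc are paths in the diffeomorphism group of $\PP^2$. This group is connected \cite{EE}, so the paths can be joined smoothly. Hence $Y'$ and $Q'$ are $C^\infty$ isomorphic over $\Sph^1$, and their mappings to $\Sph^1$ are Morse. The two centres avoid the critical points of $Y$ and $Q$, because a section does. Lemma \ref{approx}.(2) and (3) and \eqref{bl} now give
\begin{equation}\label{eq2}
[Y]+\LL[Z_2]=[Q]+\LL[Z_{12}].
\end{equation}
Subtracting \eqref{eq1} from \eqref{eq2} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{paste}.(2)]
An infinite $\AS$-set contains a one-dimensional $\AS$-subset, namely its intersection with the Zariski closure of a semialgebraic arc contained in it. By Lemma \ref{model}, there is thus an injective $\AS$-mapping $U\to S$, where $U$ is the complement of a finite subset of $\Sph^1$. Let $X$ and $X'$ be the parts of $Z_1\sqcup Z_2$ and of $\Sph^1\sqcup Z_{12}$ lying above $U$, viewed over $S$. By Proposition \ref{zigzag}, we have $[X\times\R]=[X'\times\R]$.

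The mapping $X'\times\R^k\to U$ has an $\AS$-section. If $X\times\R^k\to U$ had one, so would $X\to U$. By (A2) and (A3), the image of this section would contain all but finitely many points of $Z_1$ or of $Z_2$. This is impossible, since $z_i$ is three-to-one above an arc. Hence there is no $\AS$-bijection over $S$ between $X\times\R^k$ and $X'\times\R^k$. The case $k=0$, together with part (1), shows that $[X]\neq[X']$.
\end{proof}

\begin{cor}
The polynomials $\beta(X\times_ST)$, where $T$ runs over the $\AS$-sets over $S$, determine the class $[X]\in\KASS$ of every $\AS$-set $X$ over $S$ if and only if $S$ is finite.
\end{cor}

\begin{proof}
For $S$ finite, take the points of $S$ for $T$ and apply \cite{F}, Theorem 1.16. Otherwise, the sets $X$ and $X'$ of Theorem \ref{paste}.(2) satisfy $u\,\beta(X\times_ST)=u\,\beta(X'\times_ST)$ for every $T$, although their classes differ.
\end{proof}

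\begin{rem}
The difference $[X]-[X']$ above vanishes in $\MAS_S$. We have not been able to decide whether the polynomials $\beta(X\times_ST)$ determine the class of $X$ in $\MAS_S$.
\end{rem}

\end{document}
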